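\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools,microtype}
\usepackage[shortlabels]{enumitem}
\setlist[itemize]{topsep=0.5ex,itemsep=0.3ex,parsep=0ex}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}
\newcommand{\defn}[1]{\emph{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\begin{document}
\title{\bf A Short Proof of the Dominating 4-Colour Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Disjoint connected subgraphs $T_1,\dots,T_t$ of a graph form a \defn{dominating $K_t$-model} if each vertex of each $T_j$ has neighbours in all of $T_1,\dots,T_{j-1}$. Gir\~ao, Illingworth, Mohar, Norin, Steiner, Tamitegama, Tan, Wood and Yip extended the 4-colour theorem to graphs with no dominating $K_5$-model. We give a short proof of their result that assumes only the 4-colour theorem and the theorems of Kuratowski and Menger. The main simplification is a counting argument that turns two disjoint connected sets into a pair in which the first dominates the second.
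\end{abstract}

\section{Introduction}

Four colours suffice for every planar graph~\cite{AH89,RSST97}, and Wagner's decomposition theorem~\cite{Wagner37} extends this to all graphs with no $K_5$-minor.

This paper concerns a further extension, phrased in terms of a notion due to Illingworth and Wood~\cite{IW25}. Let $T_1,\dots,T_t$ be non-empty connected subgraphs of a graph, no two of which share a vertex. Then $(T_1,\dots,T_t)$ is a \defn{dominating $K_t$-model} if, for all $i<j$, each vertex of $T_j$ is adjacent to some vertex of $T_i$. An ordinary $K_t$-minor asks only for one edge between $T_i$ and $T_j$. We give a short proof of the following theorem of Gir\~ao, Illingworth, Mohar, Norin, Steiner, Tamitegama, Tan, Wood and Yip.

\begin{thm}[\cite{GIM26}]\label{thm:main}
If a graph $G$ contains no dominating $K_5$-model, then $\chi(G)\leq 4$.
\end{thm}

The proof is in Section~\ref{sec:proof}. We first give some context, and then explain what the proof takes from~\cite{GIM26} and where it is simpler.

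Theorem~\ref{thm:main} covers graphs with arbitrarily large complete minors, and it implies that every 5-chromatic graph contains a subdivision either of $K_5$ or of one particular 6-vertex graph~\cite[Corollary~1.2]{GIM26}. It is the case $t=5$ of the dominating Hadwiger conjecture, according to which chromatic number at least $t$ forces a dominating $K_t$-model. The cases $t\leq 4$ were settled in~\cite{IW25}. For large $t$ the conjecture is now known to be false; see Illingworth and Steiner~\cite{IS26}. On the positive side, Gir\~ao, Norin, Tamitegama and Tan~\cite{GNTT26} showed that $O(t\log^2 t)$ colours suffice for graphs with no dominating $K_t$-model.

To our knowledge, the proof in~\cite{GIM26} is the only earlier proof of Theorem~\ref{thm:main}, and we keep its plan. The statement is strengthened by prescribing a root edge. A minimal counterexample is shown to be 4-connected and to have a triangle avoiding this edge, and non-planarity is then used to complete the triangle to a model. The colouring argument that produces the triangle is also taken from~\cite{GIM26}; it uses a star contraction of the kind introduced by Dirac~\cite{Dirac60}. The rest of the proof is simplified in three ways.
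\begin{itemize}
\item The original proof obtains domination by two different methods: a rerouting argument for 3-separations, and a result of Robertson, Seymour and Thomas~\cite[(3.1)]{RST93} on lean triads, followed by an analysis of their chords. Lemma~\ref{lem:dominate} replaces both by one application of the pigeonhole principle. It also lets us treat cutsets of sizes 2 and 3 together.
\item The original proof exploits non-planarity through the tripod theorems~\cite[(3.4) and (3.5)]{RST93}. In Lemma~\ref{lem:two-sets} we derive the required consequence directly from Kuratowski's theorem, so no result of~\cite{RST93} is assumed.
\item We work with connected graphs and always keep the first root in $T_1$. A single lifting statement (Lemma~\ref{lem:lift}) then covers all deletions and contractions.
\end{itemize}

\section{The Proof}\label{sec:proof}

Graphs are finite and simple, so contraction discards loops and repeated edges. A set $X$ of vertices is \defn{connected} if it is non-empty and induces a connected subgraph. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. The set $X$ \defn{dominates} a set $Y$ if $Y\subseteq N(X)$, and \defn{touches} $Y$ if $Y\cap N(X)\neq\emptyset$. We identify the members of a model with their vertex sets. A \defn{cutset} is a set of vertices whose deletion leaves a disconnected graph. An \defn{$A$--$B$ path} meets $A$ exactly in its first vertex and $B$ exactly in its last vertex; it may consist of a single vertex.

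We assume three classical results (see~\cite{Diestel}).
\begin{itemize}
\item \emph{The 4-colour theorem}~\cite{AH89,RSST97}: planar graphs are 4-colourable.
\item \emph{Kuratowski's theorem}~\cite{Kuratowski30}: every non-planar graph contains a subdivision of $K_5$ or of $K_{3,3}$.
\item \emph{Menger's theorem}: if $A$ and $B$ are sets of at least $k$ vertices in a $k$-connected graph, then there are $k$ disjoint $A$--$B$ paths. Also, for each vertex $v\notin B$, there are $k$ $\set{v}$--$B$ paths that pairwise share only $v$.
\end{itemize}

For an edge $rs$, an \defn{$(r,s)$-rooted model} is a dominating $K_5$-model $(T_1,\dots,T_5)$ with $r\in T_1$ and $s\notin T_3\cup T_4\cup T_5$. Theorem~\ref{thm:main} follows by applying the next lemma, a variant of~\cite[Lemma~2.1]{GIM26}, to a component that is not 4-colourable.

\begin{lem}[Rooted version]\label{lem:rooted}
If $G$ is a connected graph with $\chi(G)\geq 5$, then $G$ has an $(r,s)$-rooted model for all adjacent vertices $r$ and $s$.
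\end{lem}

We prepare for the proof with four lemmas. The first concerns the graphs to which induction will be applied. Let $rs$ be an edge of a graph $G$, and let $X,Y,U\subseteq V(G)$ be disjoint sets such that
\begin{itemize}
\item $X$ is connected and contains $r$,
\item $Y$ is either empty, or connected and dominated by $X$, and
\item $s\notin U$.
\end{itemize}
Let $G(X,Y,U)$ be obtained from $G[X\cup Y\cup U]$ by contracting $X$ to one vertex and $Y$ (if non-empty) to another. If this graph is connected, then we call it an \defn{$(r,s)$-reduction} of $G$.

\begin{lem}\label{lem:lift}
Every $(r,s)$-reduction $H$ of $G$ with at least two vertices has an edge $r's'$ with the following property: if $H$ has an $(r',s')$-rooted model, then $G$ has an $(r,s)$-rooted model.
\end{lem}

\begin{proof}
Let $H=G(X,Y,U)$, and let $r'$ and $s'$ be the vertices formed from $X$ and $Y$ respectively. If $Y$ is empty, then let $s'$ be any neighbour of $r'$. Given an $(r',s')$-rooted model $(T_1,\dots,T_5)$ in $H$, undo the contractions. The sets $T_i$ remain connected, $X\subseteq T_1$, and $T_3\cup T_4\cup T_5\subseteq U$. A vertex of $U$ that had a neighbour in $T_i$ still has one. The only other vertices that can lie in $T_2$ belong to $Y$, and these have neighbours in $X$. Since $r\in X$ and $s\notin U$, we have an $(r,s)$-rooted model in $G$.
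\end{proof}

The next lemma is the main tool. The idea of making one connected set as large as possible goes back to Tutte's work on non-separating paths and cycles~\cite{Tutte63}, and is also used in~\cite{RST93,IW25,GIM26}.

\begin{lem}\label{lem:dominate}
Let $Z$ be a non-empty set of vertices in a $(\abs{Z}+1)$-connected graph $G$. Suppose that $X_0$ and $Y_0$ are disjoint connected sets in $G-Z$, and that $Y_0$ dominates $Z$. Then $V(G)\setminus Z$ has a partition into connected sets $X$ and $Y$ such that $X_0\subseteq X$, the set $X$ dominates $Y$, and $Y$ is an inclusion-minimal connected set dominating $Z$.
\end{lem}

\begin{proof}
Call a connected set that dominates $Z$ a \defn{link}. Let $X\supseteq X_0$ be a maximal connected set in $G-Z$ that is disjoint from some link, and let $Y$ be a minimal link disjoint from $X$. By the maximality of $X$,
\begin{equation}\label{eq:link}
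\text{every link disjoint from $X$ contains $N(X)\setminus Z$.}
\end{equation}
It suffices to show that $V(G)=X\cup N(X)\cup Z$, since then $Y=N(X)\setminus Z$.

Suppose not, and let $D$ be the vertex set of a component of $G-(X\cup N(X)\cup Z)$. Then $N(D)\subseteq N(X)\cup Z$. Since $N(D)$ separates $D$ from $X$, we have $\abs{N(D)}>\abs{Z}$. In particular, $N(D)$ meets $Y$, by~\eqref{eq:link}. So for each $z\in Z$ there is a $\set{z}$--$N(D)$ path $P_z$ in $G[Y\cup\set{z}]$, and
\[
Y'\coloneqq D\cup\bigcup_{z\in Z}\bigl(V(P_z)\setminus\set{z}\bigr)
\]
is a link disjoint from $X$. Each of the $\abs{Z}$ paths contains just one vertex of $N(D)$, so some $v\in N(D)$ lies on none of them. Then $v\notin Z$, so $v\in N(X)\setminus Z$. But $v\notin Y'$, which contradicts~\eqref{eq:link}.
\end{proof}

We also need a rooted form of the theorem of Illingworth and Wood~\cite{IW25} that minimum degree 3 forces a dominating $K_4$-model. A stronger form is proved in~\cite[Lemma~2.4]{GIM26}. For ours, a shortened version of the argument in~\cite{IW25} is enough.

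\begin{lem}\label{lem:cycle}
Let $J$ be a graph with at least two vertices, and let $s\in V(J)$. If every vertex other than $s$ has degree at least $3$, then some connected set in $J$ dominates the vertex set of a cycle of $J-s$.
\end{lem}

\begin{proof}
We may assume that $J$ is connected: otherwise, replace $J$ by a component avoiding $s$, and replace $s$ by any vertex of that component. The graph $J-s$ has minimum degree at least 2, so it contains a cycle. Let $Y$ be a maximal connected set containing $s$ such that $J-Y$ contains a cycle, and let $C$ be an induced cycle of $J-Y$. By maximality, each vertex of $N(Y)$ lies on every cycle of $J-Y$.

Fix $w\in N(Y)$. Then $J-Y-w$ is a forest containing the path $C-w$. If this forest has a vertex outside $C$, then it has such a vertex $v$ with at most one neighbour in the forest. As $v\notin N(Y)$, the degree of $v$ in $J$ is at most 2, a contradiction. Hence $J-Y=C$, and by the degree condition each vertex of $C$ has a neighbour in $Y$.
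\end{proof}

The last lemma is the only one that involves planarity. It follows from the tripod theorems of Robertson, Seymour and Thomas~\cite[(3.4) and (3.5)]{RST93}, but we prove it directly. The choice of paths in the first half is borrowed from the standard proof of the linkage theorem of Jung~\cite{Jung70} and Larman and Mani~\cite{LM70} (see~\cite[Section~3.5]{Diestel}). The second half corresponds to shortening the legs of a tripod, as in~\cite{RST93}.

\begin{lem}\label{lem:two-sets}
Let $Z=\set{z_1,z_2,z_3}$ be a set of three vertices in a $4$-connected non-planar graph $G$. Then $V(G)\setminus Z$ has a partition into two connected sets that each dominate $Z$.
\end{lem}

\begin{proof}
A \defn{frame} consists of five disjoint connected sets $X,Y,L_1,L_2,L_3$ such that, for each $i$, we have $z_i\in L_i$ and both $X$ and $Y$ touch $L_i$. We first find a frame.

By Kuratowski's theorem, $G$ contains a subdivision $K$ of some $F\in\set{K_5,K_{3,3}}$. Regard $V(F)$ as a subset of $V(K)$. By Menger's theorem there are disjoint $Z$--$V(F)$ paths $P_1,P_2,P_3$. Choose them with as few edges outside $K$ as possible. Say $P_i$ runs from $z_i$ to $a_i$, and call the vertices of $F$ other than $a_1,a_2,a_3$ \defn{free}.

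Let $ab$ be an edge of $F$ with $b$ free, and let $Q$ be the corresponding path of $K$, traversed from $b$ to $a$. Suppose that $Q$ meets $P_1\cup P_2\cup P_3$, and first does so at a vertex $v$ of $P_i$. We claim that $a=a_i$. Otherwise $P_i$ avoids both $a$ and $b$, so its subpath from $v$ to $a_i$ leaves the interior of $Q$ along an edge outside $K$. Replacing this subpath by the subpath of $Q$ from $v$ to $b$ contradicts the choice of the paths.

Thus, if we stop each such path $Q$ as soon as it meets $P_1\cup P_2\cup P_3$, then it joins $b$ to $a$ when $a$ is free, and joins $b$ to $P_i$ when $a=a_i$. Assign the interior of each resulting path to one of its free ends. This represents the vertices of $F$ by disjoint connected sets, with $a_i$ represented by $V(P_i)$, so that the sets representing the ends of an edge touch whenever one end is free. If $a_1,a_2,a_3$ have two common neighbours in $F$, then the sets representing these five vertices form a frame. Otherwise $F=K_{3,3}$, and by symmetry its sides are $\set{a_1,a_2,a}$ and $\set{a_3,b,b'}$. In this case, add the set representing $a$ to $V(P_3)$, and let $X$ and $Y$ be the sets representing $b$ and $b'$. Again we have a frame.

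Now choose a frame with $\abs{L_1\cup L_2\cup L_3}$ minimum and, subject to this, with $\abs{X\cup Y}$ maximum. The second condition gives $N(X\cup Y)\subseteq L_1\cup L_2\cup L_3$. Suppose that some $L_i$ contains two vertices of $N(X\cup Y)$. Let $w\neq z_i$ be a leaf of a spanning tree of $G[L_i]$. Then $L_i\setminus\set{w}$ is connected, and by symmetry we may assume that $X$ touches it. Remove $w$ from $L_i$, and add $w$ to $Y$ if $w\in N(Y)$. In either case $Y$ touches the new $L_i$, so we have a frame that contradicts the first condition.

Hence $\abs{N(X\cup Y)}\leq 3$. Since $G$ is 4-connected, at most three vertices lie outside $X\cup Y$. These must be $z_1,z_2,z_3$, so $L_i=\set{z_i}$ for each $i$, and $X,Y$ is the required partition.
\end{proof}

It remains to combine the four lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:rooted}]
Suppose that the lemma fails, and choose a counterexample $(G,r,s)$ with $\abs{V(G)}$ minimum. By Lemma~\ref{lem:lift},
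\begin{equation}\label{eq:reduce}
\text{every $(r,s)$-reduction of $G$ with fewer vertices than $G$ is 4-colourable.}
\end{equation}

\begin{claim}
Every proper induced subgraph of $G$ is $4$-colourable.
\end{claim}

\begin{proofclaim}
It suffices to colour $G[W]$ for each connected set $W\neq V(G)$. Let $X$ be the vertex set of an $\set{r}$--$W$ path, and let $Y\coloneqq\set{s}\cap(W\setminus X)$. Then $G(X,Y,W\setminus(X\cup Y))$ contains a copy of $G[W]$ as a spanning subgraph, and~\eqref{eq:reduce} applies to it.
\end{proofclaim}

As usual for critical graphs, it follows that $G$ has minimum degree at least 4 and has no cut-vertex.

\begin{claim}
$G$ has no cutset of size at most $3$.
\end{claim}

\begin{proofclaim}
Suppose that the minimum size of a cutset is $k\in\set{2,3}$, so $G$ is $k$-connected. Since $rs$ is an edge, deleting any cutset leaves a component containing neither $r$ nor $s$. Choose a cutset $S$ of size $k$ and such a component of $G-S$, with vertex set $D$, so that $\abs{D}$ is maximum. Let $R\coloneqq V(G)\setminus(D\cup S)$. Then $N(D)=N(R)=S$ by the choice of $k$, and $\abs{R}\geq 2$ since $G$ has minimum degree at least 4. Moreover,
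\begin{equation}\label{eq:two}
\text{each $y\in S\setminus\set{r,s}$ has at least two neighbours in $R$.}
\end{equation}
Indeed, if $y'$ were its only neighbour in $R$, then $(S\setminus\set{y})\cup\set{y'}$ would separate $D\cup\set{y}$ from $R\setminus\set{y'}$, contradicting the choice of $D$.

We now split $R$ by means of Lemma~\ref{lem:dominate}. Take $v\in R\setminus\set{r}$. By Menger's theorem there are paths $P_y$ from $v$ to $y$, one for each $y\in S$, that pairwise share only $v$. These paths avoid $D$. As $G-v$ is connected, it has a path $P$ that starts at $r$ and meets $\bigcup_{y\in S}P_y$ exactly in its last vertex. Say this vertex lies on $P_x$, and let $Z\coloneqq S\setminus\set{x}$. Then
\[
X_0\coloneqq\bigl(D\cup V(P)\cup V(P_x)\bigr)\setminus\set{v}
\qquad\text{and}\qquad
Y_0\coloneqq\bigcup_{y\in Z}\bigl(V(P_y)\setminus\set{y}\bigr)
\]
are disjoint connected sets in $G-Z$, and $Y_0$ dominates $Z$. Let $X_1\supseteq X_0$ and $Y$ be the sets given by Lemma~\ref{lem:dominate}, and let $X\coloneqq X_1\setminus D$. Then $r,x\in X$ and $X\cup Y=R\cup\set{x}$. Since $x$ is the only vertex of $X\cup Y$ with a neighbour in $D$, the set $X$ is connected and dominates $Y$.

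The set $X$ also dominates $Z$. To see this, write $Z=\set{y,z}$, where possibly $y=z$. By its minimality, $Y$ is the vertex set of an $N(y)$--$N(z)$ path, so each vertex of $Z$ has exactly one neighbour in $Y$. By~\eqref{eq:two}, each vertex of $Z\setminus\set{s}$ therefore has a neighbour in $X$. If $s\in Z$, then $s$ has the neighbour $r\in X$.

By the first claim, $G-D$ has a 4-colouring $c$. Form $H$ from $G[D\cup S]$ by identifying the vertices of $S$ that have the same colour under $c$, and then making the vertices arising from $S$ pairwise adjacent. The graph $H$ is connected and has fewer vertices than $G$. We check that it is an $(r,s)$-reduction. Let $X'$ consist of $X$ and the vertices of $Z$ with colour $c(x)$, and let $Z'\coloneqq Z\setminus X'$. If $\abs{Z'}=2$, then name its vertices $y$ and $z$ so that $z\neq s$. We have
\[
H\cong\begin{cases}
G(X',\,Z',\,D) & \text{if $\abs{Z'}\leq 1$;}\\
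G(X',\,Y\cup\set{y,z},\,D) & \text{if $\abs{Z'}=2$ and $c(y)=c(z)$;}\\
G(X',\,Y\cup\set{y},\,D\cup\set{z}) & \text{if $\abs{Z'}=2$ and $c(y)\neq c(z)$.}
\end{cases}
\]
Indeed, in each case two vertices of $S$ are merged exactly when they have the same colour. The resulting vertices are pairwise adjacent because $X$ and $Y$ both dominate $Z$, and no further edges to $D$ arise because $R$ does not touch $D$.

By~\eqref{eq:reduce}, $H$ is 4-colourable. This gives a 4-colouring of $G[D\cup S]$ that partitions $S$ in the same way as $c$. After permuting its colours, it combines with $c$ to give a 4-colouring of $G$, a contradiction.
\end{proofclaim}

\begin{claim}
$G-\set{r,s}$ contains a triangle.
\end{claim}

\begin{proofclaim}
Suppose not. Consider any $u\in N(r)\setminus\set{s}$, and let $I\coloneqq N(u)\setminus N(r)$, so $r\in I$ and $s\notin I$. The set $I$ is independent, since $r$ has no neighbour in $I$, and an edge within $I\setminus\set{r}$ would form a triangle with $u$ that avoids $r$ and $s$. Contracting $I\cup\set{u}$ gives an $(r,s)$-reduction (with $Y=\set{s}$). So by~\eqref{eq:reduce}, $G-u$ has a 4-colouring in which $I$ is monochromatic. This colouring does not extend to $u$, so $u$ has at least three neighbours outside $I$, that is, in $N(r)$.

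Thus Lemma~\ref{lem:cycle} applies to $G[N(r)]$. It gives a connected set $Y\subseteq N(r)$ that dominates the vertex set of a cycle $C$ in $G[N(r)]-s$. For any edge $ab$ of $C$, the sequence $(\set{r},Y,V(C)\setminus\set{a,b},\set{a},\set{b})$ is an $(r,s)$-rooted model, a contradiction.
\end{proofclaim}

Let $Z=\set{z_1,z_2,z_3}$ be the vertex set of a triangle in $G-\set{r,s}$. The graph $G$ is 4-connected by the second claim, and non-planar by the 4-colour theorem. By Lemma~\ref{lem:two-sets}, $V(G)\setminus Z$ has a partition into connected sets $X_0$ and $Y_0$ that each dominate $Z$. Name them so that $r\in X_0$. Lemma~\ref{lem:dominate} now gives disjoint connected sets $X\supseteq X_0$ and $Y$ in $G-Z$ such that $X$ dominates $Y$ and $Y$ dominates $Z$. Since $X$ contains $X_0$, it also dominates $Z$. Therefore $(X,Y,\set{z_1},\set{z_2},\set{z_3})$ is an $(r,s)$-rooted model, contrary to the choice of $(G,r,s)$.
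\end{proof}

\end{document}
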